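# A multivariate Berry–Esseen theorem for arbitrary sequences of rational maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a Berry–Esseen bound over convex sets for $\mathbb R^d$-valued Hölder observables along time-dependent compositions of rational maps. The maps need only have degree at least two and uniformly bounded derivatives. No expansion is assumed, and critical points may lie on the Julia sets. Under the equilibrium measure, the error is $O(d^{3/2}\lambda_{\min}^{-1/2})$, where $\lambda_{\min}$ is the least eigenvalue of the covariance matrix of the sum. The order in $\lambda_{\min}$ is optimal, and nothing is assumed about the growth or conditioning of the covariance. For endomorphisms of $\mathbb P^k$ the same bound holds up to an iterated logarithm cubed, which disappears under linear growth. Loss of memory in the supremum norm fails for these systems, and we replace it by a Nash inequality.

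## 1. Introduction

For i.i.d. random variables with a third moment, the Berry–Esseen theorem bounds the error in the central limit theorem (CLT) by a multiple of $N^{-1/2}$. For a random vector $W$ in $\mathbb R^d$, the error is measured by
$$d_c(\mathcal L(W),\mathcal N_d)=\sup_H|\mathbf P(W\in H)-\mathcal N_d(H)|,$$
where $\mathcal N_d$ is the standard normal law and $H$ runs over convex Borel sets. Bounds of the same order in $d_c$ for independent vectors were proved in [14, 4].

We study sums $S_N=\sum_{n<N}\varphi_n\circ T_n\circ\cdots\circ T_1$ in which both the maps and the observables depend on time. The covariance matrix $\Sigma_N$ may then grow arbitrarily slowly, and at different speeds in different directions. The best general rate one can expect is $\lambda_{\min}(\Sigma_N)^{-1/2}$.

For classes of uniformly expanding maps and $d=1$, Conze and Raugi [7] showed that divergence of the variance implies the CLT, and Dolgopyat and Hafouta [12] obtained the optimal rate. Leppänen [19] proved the first bound in $d_c$. It has order $d^{13/4}N\lambda_{\min}(\Sigma_N)^{-3/2}$, and it requires the eigenvalues of the covariances to be comparable. These arguments need loss of memory in the supremum norm, and [19] identifies this as the obstacle to treating non-uniformly expanding systems. Rates have also been obtained for sequential billiards [8] and, in a Wasserstein metric, for intermittent maps [16]. The latter are optimal when the variance grows linearly.

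Here we treat maps with critical points, composed in any order. For every sequence from a compact family of rational maps of degree at least two, we prove that
$$d_c\big(\mathcal L(\Sigma_N^{-1/2}S_N),\mathcal N_d\big)\le C\,d^{3/2}\,\lambda_{\min}(\Sigma_N)^{-1/2}$$
under the equilibrium measure. There is no hypothesis on the critical orbits or on the covariances. We also treat endomorphisms of $\mathbb P^k$. Applied to the maps of [19], the proof gives the same bound with no covariance conditions.

For a single holomorphic map, limit theorems are proved in [9, 10, 11, 13], and Bianchi and Dinh [6] obtained a Berry–Esseen theorem for generic endomorphisms of $\mathbb P^k$. For sequences, Peters [21] studied mixing. Bayraktar proved a CLT for random maps [2], and an almost sure invariance principle under a growth condition on the variance [3]. We know of no earlier Berry–Esseen bound for such sequences, even for $d=1$.

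The main new ingredient is that the equilibrium measures of any such sequence of rational maps satisfy Ladyzhenskaya's inequality, just as area does in the plane. The resulting Nash inequality lets us bound the Laplace transform of $S_N$ in terms of its actual covariance, with no reference to $N$.

**Organization and notation.** Section 2 contains the model, the results and an outline of the proof. Section 3 develops the geometric estimates, and Section 4 proves the main theorem. Appendix A contains a smoothing argument.

We write $\mu(u)=\int u\,d\mu$, $|\cdot|$ for the Euclidean norm, and $\zeta\cdot w=\sum_j\zeta_jw_j$, also for complex vectors. The Hölder norm is $\|u\|_\alpha=\|u\|_\infty+\sup_{x\ne y}|u(x)-u(y)|/\operatorname{dist}(x,y)^\alpha$. Positive constants $C,c$ may change from line to line. Unless stated otherwise, they depend only on the parameters $k,A,\alpha$ below.

## 2. Setting and statement of main result

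### 2.1. A time-dependent holomorphic dynamical system

Let $M=\mathbb P^k(\mathbb C)$, with the Fubini–Study form $\omega$ normalized so that $\nu=\omega^k$ is a probability measure. Let $T_n:M\to M$, $n\ge1$, be holomorphic maps of algebraic degree $p_n$. Every point has $p_n^k$ preimages under $T_n$, counted with multiplicity. For $k=1$, the $T_n$ are rational maps of the Riemann sphere.

**Assumptions (H).**

- (H:1) $p_n\ge2$ for all $n$.
- (H:2) $\|DT_n\|_\infty\le A$ for all $n$.

These hold for every sequence from a compact family of maps of degree at least two. Note that $p_n=\int T_n^*\omega\wedge\omega^{k-1}\le A^2$.

For $n\le m$, put $\mathcal T_{n,m}=T_m\circ\cdots\circ T_{n+1}$, $p_{n,m}=p_{n+1}\cdots p_m$ and $\mathcal T_m=\mathcal T_{0,m}$. The *equilibrium measures* are
$$\mu_n=\lim_{m\to\infty}p_{n,m}^{-k}\,\mathcal T_{n,m}^*\nu,\qquad \mu=\mu_0. \tag{2.1}$$
They exist and satisfy $(\mathcal T_n)_*\mu=\mu_n$; see [21] or Lemma 3.1. For a constant sequence, $\mu$ is the measure of maximal entropy.

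Loss of memory in the supremum norm fails in this class, even on the supports of the $\mu_n$. Take $T_n=z^2$ for $n\le m$ and $T_n=2z^2-1$ for $n>m$. Then $0\in[-1,1]=\operatorname{supp}\mu_m$, and the only preimage of $0$ under $\mathcal T_m$ is $0$. But $\mu$ is concentrated near the unit circle when $m$ is large.

### 2.2. Main result

Let $\alpha\in(0,1]$ and $L>0$. Let $\varphi_n:M\to\mathbb R^d$ satisfy
$$\mu_n(\varphi_n)=0,\qquad \sup_{|v|=1}\|v\cdot\varphi_n\|_\alpha\le L\qquad\text{for all }n\ge0. \tag{2.2}$$
On the probability space $(M,\mu)$, define
$$S_N=\sum_{n=0}^{N-1}\varphi_n\circ\mathcal T_n,\qquad \Sigma_N=\mu(S_N\otimes S_N),\qquad \sigma_N=\lambda_{\min}(\Sigma_N)^{1/2}.$$
If $\sigma_N>0$, set $W_N=\Sigma_N^{-1/2}S_N$.

**Theorem 2.1.** *Assume (H:1–2) and (2.2). There is $C=C(k,A,\alpha)$ such that the following hold whenever $\sigma_N>0$.*

*(a) If $k=1$, then*
$$d_c(\mathcal L(W_N),\mathcal N_d)\le C\,d^{3/2}\frac{L}{\sigma_N}.$$

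*(b) If $k\ge2$, then*
$$d_c(\mathcal L(W_N),\mathcal N_d)\le C\,d^{3/2}\frac{L}{\sigma_N}\,\Gamma_N^3,\qquad \Gamma_N=\log\log\Big(16+\frac{NL^2}{\sigma_N^2}\Big).$$

In particular, the rate is $N^{-1/2}$ for every $k$ when $\sigma_N^2\ge cN$.

**Corollary 2.2.** *Let $k=d=1$. Either $\operatorname{Var}(S_N)$ is bounded, or it tends to infinity and the CLT holds with error $O(\operatorname{Var}(S_N)^{-1/2})$.*

**Remark 2.3.** The order $1/\sigma_N$ cannot be improved. For $T_n=z^2-6$, the signs of the points of an orbit in the Julia set are independent fair coin tosses. Taking each $\varphi_n$ to be this sign or zero gives an error of at least $c/\sigma_N$.

The constant must depend on $A$. Take $T_{N+1}=t(z+1/z)$, all other maps equal to $z^2$, and $\varphi_n=(|z|^2-1)/(|z|^2+1)$. As $t\to0$, the law of $W_N$ tends to that of a fair sign, while $\sigma_N\to N$.

We do not know whether $\Gamma_N^3$ can be removed in (b), and we do not claim that $d^{3/2}$ is optimal.

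**Example 2.4.** Let $T_n=z^2+c_n$, where $(c_n)$ is any bounded sequence with $\operatorname{Re}c_n\le0$. The $\mu_n$ are supported in a fixed disc. Let $\varphi_n$ be a fixed smooth function equal to $\operatorname{Re}z$ there.

The two preimages of any point add up to zero. Hence the summands are centered and orthogonal, and $\mu_n(z^2)=-c_{n+1}$. This gives $\mu_n(\varphi_n^2)\ge\frac12\mu_n(|z|^2)$. Lemma 3.1, applied to a logarithmic cut-off at the origin, shows that $\inf_n\mu_n(|z|^2)>0$. So the CLT holds at rate $N^{-1/2}$ for *every* such sequence.

### 2.3. Random dynamical systems

Let $\tau$ be an ergodic measure-preserving map of a probability space $(\Omega,\mathbf P)$. Let $\varpi\mapsto T_\varpi$ be a measurable family of maps satisfying (H:1–2), and put $T_n=T_{\tau^{n-1}\varpi}$. Fix a Hölder function $\varphi:M\to\mathbb R^d$, and let $\varphi_n=\varphi-\mu_n(\varphi)$.

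**Theorem 2.5.** *For every $k\ge1$, the matrices $N^{-1}\Sigma_N$ converge almost surely to a nonrandom matrix $\Sigma_\infty$. If $\Sigma_\infty$ is invertible, then $d_c(\mathcal L(W_N),\mathcal N_d)=O(N^{-1/2})$ almost surely.*

No mixing of the base is required.

*Proof.* Put $K_m(\varpi)=\mu(\varphi_0\otimes\varphi_m\circ\mathcal T_m)$. This is measurable by (2.1). By Lemma 3.4, it decays exponentially in $m$, uniformly in $\varpi$. With $K=K_0+\sum_{m\ge1}(K_m+K_m^T)$, we therefore have
$$\Sigma_N=\sum_{n<N}K(\tau^n\varpi)+O(1).$$
Birkhoff's theorem and Theorem 2.1 finish the proof. ∎

### 2.4. Uniformly expanding maps

The following is a by-product of the proof.

**Theorem 2.6.** *Let $(T_n)$ be full-branch Gibbs–Markov maps satisfying (UE:1–3) of [19]. Let $\mu$ have a density with $\alpha$-Hölder logarithm, put $\mu_n=(\mathcal T_n)_*\mu$, and assume (2.2). Then the bound of Theorem 2.1(a) holds, with $C$ depending only on $\alpha$, the constants in (UE:1–3), and the Hölder constant of the logarithm of the density.*

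### 2.5. Overview of the proof of Theorem 2.1

*Step 1: A contracted metric.* We construct metrics $\rho_n$ that the inverse branches contract on average. Their diameters need not be bounded, but the distance from a typical point has exponential tails. This gives loss of memory in weighted Hölder norms.

*Step 2: A Nash inequality.* For $k=1$, we show that $\mu_n(|u|^2)\le C\mu_n(|u|)$ on the unit ball of these norms. This would be trivial if the norms dominated the supremum norm, and it is the only consequence of such domination that we need. For $k\ge2$, it holds with a doubly exponentially small defect.

*Step 3: The Laplace transform.* We write $\mu(e^{\zeta\cdot W_N})$ as a product of factors close to $1$. The Nash inequality bounds the sum of their distances from $1$ by the variance. A smoothing lemma then gives the result.

## 3. Preliminaries

### 3.1. Sobolev functions and equilibrium measures

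Define the transfer operators
$$P_nu(y)=p_n^{-k}\sum_{T_nx=y}u(x),\qquad \mathcal P_{n,m}=P_m\cdots P_{n+1},$$
where preimages are counted with multiplicity. The fibers vary continuously, so $P_n$ preserves continuity. The operators are positive, and
$$P_n1=1,\qquad P_n(u\cdot v\circ T_n)=v\,P_nu,\qquad \mu_n(P_nu)=\mu_{n-1}(u). \tag{3.1}$$
The last identity follows from (2.1). Put $B=A^{2k}$.

We use a version of the complex Sobolev space of Dinh and Sibony [11]. Let $\Theta$ be a closed positive $(1,1)$-current with $L^1$ coefficients. Write $\|\Theta\|=\int\Theta\wedge\omega^{k-1}$ for its mass, and $\Theta(X)=\Theta(X,iX)$ for a tangent vector $X$. If $T$ has algebraic degree $p$, then $T_*\Theta$ is a current of the same kind. Since $T^*\omega$ is cohomologous to $p\omega$,
$$\|T_*\Theta\|=p^{k-1}\|\Theta\|. \tag{3.2}$$

Let $\mathcal W$ consist of the continuous real functions $u$ that are locally Lipschitz outside a proper analytic set and satisfy $|du(X)|^2\le\Theta(X)$ almost everywhere, for some such $\Theta$. Let $[u]^2$ be the infimum of the masses of these currents.

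Composition with a 1-Lipschitz function on $\mathbb R$ does not increase $[u]$. The Cauchy–Schwarz inequality over local inverse branches, together with (3.2), gives
$$[P_nu]\le p_n^{-1/2}[u]. \tag{3.3}$$

The next lemma is a uniform version of arguments in [10, 11, 24].

**Lemma 3.1.** *The limits (2.1) exist. If $[u]\le1$, then for all $n,t\ge0$,*
$$|\mu_n(u)-\nu(u)|\le C,\qquad \mu_n\big(|u-\mu_n(u)|>t\big)\le Ce^{-ct}.$$

*Proof.* A proper analytic set has zero $(2k-1)$-dimensional measure, so $u\in W^{1,2}$. By Lelong's monotonicity formula, $\int|du|^2d\nu\le Cr^{2k-2}$ over every ball of radius $r$. The Poincaré inequality then bounds the BMO norm of $u$. By the John–Nirenberg inequality,
$$\nu(|u-\nu(u)|>t)\le Ce^{-ct}.$$

We have $\nu(P_nu)=\nu(uJ_n)$, where $J_n=p_n^{-k}T_n^*\nu/\nu$ satisfies $0\le J_n\le B$ and $\nu(J_n)=1$. Hence $|\nu(P_nu)-\nu(u)|\le C[u]$. By (3.3), $\nu(\mathcal P_{n,n+m}u)$ converges as $m\to\infty$. Since $\mathcal W$ is dense in the continuous functions, the limits (2.1) exist, and
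$$|\mu_n(u)-\nu(\mathcal P_{n,n+m}u)|\le C2^{-m/2}[u].$$
The case $m=0$ is the first estimate.

For the second, take $w=\min\{1,(|u-\nu(u)|-t)_+\}$. Then
$$\mu_n(w)\le B^m\nu(w)+C2^{-m/2}\le CB^me^{-ct}+C2^{-m/2}.$$
Choose $m$ to be the integer part of a small multiple of $t$. ∎

**Lemma 3.2 (Ladyzhenskaya inequality).** *If $k=1$, then for all $w\in\mathcal W$ and $n\ge0$,*
$$\mu_n(w^4)\le C\big([w]^2+\mu_n(w^2)\big)\,\mu_n(w^2).$$

*Proof.* We may assume that $\mu_n(w^2)>0$ and $[w]^2+\mu_n(w^2)=1$. Let $m\ge n$ be minimal such that $p:=p_{n,m}\ge1/\mu_n(w^2)$. Then $p\,\mu_n(w^2)\le A^2$. Define
$$U(y)=\Big(\sum_{\mathcal T_{n,m}x=y}w(x)^2\Big)^{1/2}.$$
Away from the critical values, $U$ is the Euclidean norm of the vector $(w\circ g)_g$, where $g$ runs over the inverse branches. Thus, if $\Theta$ dominates $|dw|^2$, then $(\mathcal T_{n,m})_*\Theta$ dominates $|dU|^2$. Since $k=1$, (3.2) gives $[U]\le1$.

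Also $\mu_m(U^2)=p\,\mu_n(w^2)\le A^2$. By Lemma 3.1, $\mu_m(U^4)\le C$. Finally, $p\,\mathcal P_{n,m}w^4\le U^4$, so
$$\mu_n(w^4)\le C/p\le C\mu_n(w^2).\qquad∎$$

### 3.2. A metric contracted by the inverse branches

We use an iterated Kantorovich metric in the sense of Vershik [23]; compare [18]. Put $\theta=2^{-1/8}$ and $\rho_0=\operatorname{dist}$. For $n\ge1$, define
$$\rho_n(y,y')=\operatorname{dist}(y,y')+\theta^{-1}\min_\pi\,p_n^{-k}\sum_i\rho_{n-1}(x_i,x'_{\pi(i)}).$$
Here $(x_i)$ and $(x_i')$ list the $T_n$-preimages of $y$ and $y'$ with multiplicity, and $\pi$ runs over permutations. Each $\rho_n$ is a continuous metric, and $\rho_n\ge\operatorname{dist}$.

Iterating the definition, we can pair the $\mathcal T_{n,n+m}$-preimages $x$ of $y$ with the preimages $x'$ of $y'$ so that
$$\langle\rho_n(x,x')\rangle\le\theta^m\rho_{n+m}(y,y'), \tag{3.4}$$
where $\langle\cdot\rangle$ is the average over the pairs.

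To bound $\rho_n$ from above, we use currents similar to those in [6]:
$$\Theta_n=\sum_{m=0}^n2^{m/2}p_{n-m,n}^{-k}(\mathcal T_{n-m,n})_*\omega.$$
By (3.2), $\|\Theta_n\|\le\sum_m2^{-m/2}\le4$.

Let $Z_n$ be the set of critical values of $\mathcal T_n$. On a small ball disjoint from $Z_n$, pairing by inverse branches gives
$$\rho_n(y,y')\le\sum_{m=0}^n\theta^{-m}\operatorname{avg}_g\operatorname{dist}(gy,gy'),$$
where $g$ runs over the inverse branches of $\mathcal T_{n-m,n}$. Thus $\rho_n$ is locally Lipschitz off $Z_n$. Since $\theta^{-4}=2^{1/2}$, the Cauchy–Schwarz inequality gives, for $y\notin Z_n$,
$$\limsup_{t\downarrow0}t^{-1}\rho_n(y,\exp_y(tX))\le\sum_m\theta^{-m}\operatorname{avg}_g|Dg\,X|\le C\,\Theta_n(X)^{1/2}. \tag{3.5}$$
In particular, every function that is 1-Lipschitz for $\rho_n$ satisfies $[u]\le C$.

Define the weight
$$V_n(y)=1+\int\rho_n(y,y')\,d\mu_n(y').$$
It is 1-Lipschitz for $\rho_n$, and $\rho_n(y,y')\le V_n(y)+V_n(y')$.

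**Lemma 3.3.** *For all $n,m,t\ge0$:*

1. $\mu_n(V_n>t)\le Ce^{-ct}$;
2. $\mathcal P_{n,n+m}V_n\le\theta^mV_{n+m}+C$;
3. *if $k=1$, then $\int V_n^{1/2}\,\Theta_n\le C$.*

*Proof.* (1) Let $R\in U(k+1)$, and write $R=e^Y$ with $Y$ skew-Hermitian and $\|Y\|\le\pi$. The set $\bigcup_{s\in[0,1]}e^{-sY}Z_n$ is $\nu$-null. So for almost every $y$, the curve $s\mapsto e^{sY}y$ avoids $Z_n$. Integrate (3.5) along this curve and use the unitary invariance of $\nu$:
$$\int\rho_n(y,Ry)\,d\nu(y)\le C\int(\operatorname{tr}_\omega\Theta_n)^{1/2}d\nu\le C.$$
Averaging over Haar measure gives $\iint\rho_n\,d\nu\,d\nu\le C$. By Lemma 3.1, applied in each variable in turn, we may replace $\nu$ by $\mu_n$. Hence $\mu_n(V_n)\le C$. Since $[V_n]\le C$, Lemma 3.1 gives (1).

(2) By (3.4), $\mathcal P_{n,n+m}V_n$ is $\theta^m$-Lipschitz for $\rho_{n+m}$. Its $\mu_{n+m}$-mean is $\mu_n(V_n)\le C$, and (2) follows.

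(3) Put $T=\mathcal T_{n-m,n}$ and $p=p_{n-m,n}\ge2^m$. Since $k=1$, pulling back by $T$ multiplies mass by $p$. Hence $[V_n\circ T]\le Cp^{1/2}$. Moreover, $\mu_{n-m}(V_n\circ T)=\mu_n(V_n)\le C$. By Lemma 3.1, $\nu(V_n\circ T)\le Cp^{1/2}$. Jensen's inequality now gives
$$\int V_n^{1/2}\Theta_n\le C\sum_m2^{m/2}p_{n-m,n}^{-3/4}\le C.\qquad∎$$

### 3.3. Loss of memory and the Nash inequality

Put $a=\min\{\alpha,1/2\}$. For complex-valued $u$ and $0\le\beta\le a$, define
$$\|u\|_{n,\beta}=\sup_y\frac{|u(y)|}{V_n(y)^\beta}+\sup_{0<\rho_n(y,y')\le1}\frac{|u(y)-u(y')|}{\rho_n(y,y')^aV_n(y)^\beta}.$$
These norms decrease in $\beta$, and $\|u\|_{n,0}\le\|u\|_\alpha$. When $\rho_n(y,y')\le1$, we have $V_n(y')\le2V_n(y)$. Together with Lemma 3.3(1), this gives
$$\|uv\|_{n,\beta+\beta'}\le2\|u\|_{n,\beta}\|v\|_{n,\beta'},\qquad \mu_n(|u|)\le C\|u\|_{n,\beta}. \tag{3.6}$$

Fix a parameter $b\in(0,a/8]$, with $b=a/8$ if $k=1$. **No constant $C$ or $c$ depends on $b$.** Put $q=\theta^{b/2}$, so that $1-q^{1/4}\ge cb$.

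The next proof follows the weak Harris theorem of [17].

**Lemma 3.4 (Loss of memory).** *For $\beta\in\{b,2b\}$ and all $n,m\ge0$,*
$$\|\mathcal P_{n,n+m}u-\mu_n(u)\|_{n+m,\beta}\le Cq^m\|u\|_{n,\beta}.$$

*Proof.* Assume $\|u\|_{n,\beta}\le1$. Then, for all $x,x'$,
$$|u(x)-u(x')|\le2\min\{1,\rho_n(x,x')\}^a\,(V_n(x)+V_n(x'))^\beta.$$
Fix $y,y'$, and put $\rho=\rho_{n+m}(y,y')$ and $V=V_{n+m}(y)+V_{n+m}(y')\ge\rho$. Average over the pairing (3.4). Since $a+\beta\le1$, Hölder's inequality and Lemma 3.3(2) give
$$|\mathcal P_{n,n+m}u(y)-\mathcal P_{n,n+m}u(y')|\le2\min\{1,\theta^m\rho\}^a(\theta^mV+C)^\beta.$$

If $V\le\theta^{-m/2}$, then $\min\{1,\theta^m\rho\}\le\theta^{m/2}\min\{1,\rho\}$. If $V>\theta^{-m/2}$, then $\theta^mV+C\le C\theta^{m/2}V$. In either case, the right-hand side is at most $Cq^m\min\{1,\rho\}^aV^\beta$.

This bounds the Hölder part of the norm. Integrating in $y'$ against $\mu_{n+m}$ bounds the other part. ∎

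**Lemma 3.5 (Nash inequality).** *If $\|u\|_{n,2b}\le1$, then*
$$\mu_n(|u|^2)\le C\big(\mu_n(|u|)+\eta\big),$$
*where $\eta=0$ if $k=1$, and $\eta=\exp(-ce^{1/b})$ if $k\ge2$.*

*Proof.* We drop the index $n$ and put $U=|u|\le V^{2b}$.

Suppose $k\ge2$. On $\{V\le e^{1/b}\}$ we have $U\le e^2$. On the complement, use $U^2\le V$ and Lemma 3.3(1).

Now suppose $k=1$, so that $2b=a/4$. For all $y,y'$,
$$U(y')-U(y)\le1+V(y')^{1/4}\rho(y,y').$$
Indeed, if $\rho(y,y')\le1$, the left-hand side is at most $(V(y')^{1/4}\rho(y,y'))^a$. Otherwise it is at most $U(y')\le V(y')^{1/4}$. Hence the function
$$w(y)=\sup_{y'}\big(U(y')-1-V(y')^{1/4}\rho(y,y')\big)_+$$
satisfies $(U-1)_+\le w\le U$.

Only points $y'$ with $\rho(y,y')<1$ contribute to the supremum, and for these $V(y')\le2V(y)$. Therefore
$$w(y_1)-w(y_2)\le(2V(y_1))^{1/4}\rho(y_1,y_2).$$
By (3.5), $|dw(X)|^2\le CV^{1/2}\Theta_n(X)$ almost everywhere. Every $(1,1)$-current on a curve is closed, so Lemma 3.3(3) gives $[w]\le C$. Also $\mu_n(w^2)\le\mu_n(V)\le C$.

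By Hölder's inequality and Lemma 3.2,
$$\mu_n(w^2)\le\mu_n(w)^{2/3}\mu_n(w^4)^{1/3}\le C\mu_n(w)^{2/3}\mu_n(w^2)^{1/3}.$$
Thus $\mu_n(w^2)\le C\mu_n(w)\le C\mu_n(U)$. It remains to note that $U^2\le U(w+1)\le w^2+2U$. ∎

### 3.4. Normal approximation from the Laplace transform

Results of the following type are known; see [5, 20, 22]. We need explicit dependence on $d$, so we give a proof in Appendix A.

**Lemma 3.6.** *Let $W$ be a bounded random vector in $\mathbb R^d$, and let $\Delta>0$. Suppose that for all $\zeta\in\mathbb C^d$ with $|\zeta|\le\Delta$,*
$$\mathbf Ee^{\zeta\cdot W}=e^{\zeta\cdot\zeta/2+R(\zeta)},\qquad |R(\zeta)|\le|\zeta|^3/\Delta.$$
*Then $d_c(\mathcal L(W),\mathcal N_d)\le Cd^{3/2}/\Delta$, with $C$ absolute.*

## 4. Proof of Theorem 2.1

### 4.1. Martingale decomposition

Let $\xi_0,\dots,\xi_{N-1}$ be complex-valued functions with $\mu_n(\xi_n)=0$ and $\|\xi_n\|_{n,0}\le\varepsilon$. Put $S=\sum_{n<N}\xi_n\circ\mathcal T_n$. As in [7], define
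$$h_0=0,\qquad h_{n+1}=P_{n+1}(\xi_n+h_n),\qquad \psi_n=\xi_n+h_n-h_{n+1}\circ T_{n+1}.$$
Then $P_{n+1}\psi_n=0$ and $S=\sum_{n<N}\psi_n\circ\mathcal T_n+h_N\circ\mathcal T_N$. The terms are orthogonal by (3.1), so
$$\mu(|S|^2)=\sum_{n<N}\mu_n(|\psi_n|^2)+\mu_N(|h_N|^2). \tag{4.1}$$

By (3.4) and Jensen's inequality,
$$|\mathcal P_{n-m,n}\xi_{n-m}(y)-\mathcal P_{n-m,n}\xi_{n-m}(y')|\le2\varepsilon\min\{1,\theta^m\rho_n(y,y')\}^a.$$
Integrating in $y'$ gives $|\mathcal P_{n-m,n}\xi_{n-m}|\le2\varepsilon\min\{1,\theta^mV_n\}^a$. Summing over $m$, we find that both $f=h_n$ and $f=\xi_n+h_n$ satisfy
$$|f|\le C\varepsilon(1+\log V_n),\qquad |f(y)-f(y')|\le C\varepsilon\rho_n(y,y')^a. \tag{4.2}$$

**Lemma 4.1.** *There is $c>0$ such that, if $\varepsilon\le cb$, then*
$$\|e^{-h_n}-1\|_{n,b}\le C\varepsilon/b,\qquad s_n:=\mu_n\big(|\psi_n|^2e^{2|\psi_n|}\big)\le C\big(\mu_n(|\psi_n|^2)+\eta\big).$$

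*Proof.* The first bound follows from (4.2), because $e^{|h_n|}\le CV_n^{b/2}$ and $1+\log V_n\le(2/b)V_n^{b/2}$.

For the second, put $Q=(P_{n+1}|\psi_n|^2)^{1/2}$. Thus $Q(y)$ is the standard deviation of $f=\xi_n+h_n$ over the fiber $T_{n+1}^{-1}(y)$. A fiber has at most $B$ points, so
$$|\psi_n|\le B^{1/2}Q\circ T_{n+1},\qquad V_n\le B\,(P_{n+1}V_n)\circ T_{n+1}\le CV_{n+1}\circ T_{n+1}.$$
By (4.2), $Q\le C\varepsilon(1+\log V_{n+1})$. By (4.2), (3.4) and $2a\le1$,
$$|Q(y)-Q(y')|\le\langle|f(x)-f(x')|^2\rangle^{1/2}\le C\varepsilon\rho_{n+1}(y,y')^a.$$

Let $\Phi(t)=t^2e^{2\sqrt B\,t}$ and $w=\Phi(Q)$, so that $s_n\le\mu_{n+1}(w)$. Both $\Phi$ and $\Phi'$ are bounded by $Ce^{Ct}$ on $[0,\infty)$. Hence $\|w\|_{n+1,b}\le C$ when $\varepsilon\le cb$. Lemma 3.5 gives $\mu_{n+1}(w^2)\le C_1(\mu_{n+1}(w)+\eta)$ for a constant $C_1$.

Choose $t$ with $\Phi(t)=2C_1$, and split according to whether $Q\le t$:
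$$\mu_{n+1}(w)\le e^{2\sqrt B\,t}\mu_{n+1}(Q^2)+\frac{\mu_{n+1}(w^2)}{2C_1}\le C\mu_n(|\psi_n|^2)+\tfrac12\big(\mu_{n+1}(w)+\eta\big).$$
Rearranging proves the bound. ∎

### 4.2. The Laplace transform

**Proposition 4.2.** *There is $c_0>0$ such that, if $\varepsilon=c_0b^3$, then $\mu(e^S)=e^F$ with*
$$|F|\le C\big(\mu(|S|^2)+N\eta+1\big).$$
*If the $\xi_n$ depend linearly on a complex parameter $\zeta$ in a ball about the origin, then $F$ is holomorphic in $\zeta$ and $F(0)=0$.*

*Proof.* The constants $C$ below do not depend on $c_0$, which we take sufficiently small.

*Step 1: A product formula.* This step is a sequential perturbation argument, as in [15, 12]. Define $u_0=1$ and
$$\ell_n=\mu_n(e^{\xi_n}u_n),\qquad u_{n+1}=\ell_n^{-1}P_{n+1}(e^{\xi_n}u_n).$$
We show by induction that these are well defined, and that
$$|\ell_n-1|\le C\varepsilon,\qquad \|u_n-1\|_{n,b}\le C\varepsilon/b\le1. \tag{4.3}$$

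Put $g_j=(e^{\xi_j}-1)u_j$. Since $\mu_j(u_j)=1$, we have $\ell_j=1+\mu_j(g_j)$ and
$$\ell_j(u_{j+1}-1)=P_{j+1}(u_j-1)+P_{j+1}g_j-\mu_j(g_j).$$
Therefore
$$u_n-1=\sum_{j<n}(\ell_j\cdots\ell_{n-1})^{-1}\big(\mathcal P_{j,n}g_j-\mu_j(g_j)\big).$$
Suppose $\|u_j\|_{j,b}\le2$ for $j<n$. By (3.6), $\|g_j\|_{j,b}\le C\varepsilon$, and so $|\ell_j|\ge1-C\varepsilon\ge q^{1/4}$. Lemma 3.4 gives
$$\|u_n-1\|_{n,b}\le C\varepsilon\sum_{m\ge1}q^{3m/4}\le C\varepsilon/b.$$
This proves (4.3). By (3.1), $\mu(e^S)=\prod_{n<N}\ell_n$.

*Step 2: Removing the coboundary.* Put
$$\kappa_n=\mu_n(e^{-h_n}u_n),\qquad v_n=e^{-h_n}u_n/\kappa_n,\qquad r_n=v_n-1,\qquad \gamma_n=\ell_n\kappa_{n+1}/\kappa_n.$$
By (3.6), (4.3) and Lemma 4.1,
$$|\kappa_n-1|+|\gamma_n-1|+\|r_n\|_{n,2b}\le C\varepsilon/b.$$
In particular, $|\gamma_n|\ge q^{1/4}$. Moreover, $\kappa_0=1$, $r_0=0$, and
$$P_{n+1}(e^{\psi_n}v_n)=\gamma_nv_{n+1},\qquad \mu(e^S)=\kappa_N^{-1}\prod_{n<N}\gamma_n.$$

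Define $F=\sum_{n<N}\log\gamma_n-\log\kappa_N$, using principal logarithms. This is holomorphic in the parameter and vanishes at $\zeta=0$. It remains to bound $\sum_n|\gamma_n-1|$.

*Step 3: Absorption.* Let
$$G_n=P_{n+1}\big((e^{\psi_n}-1)v_n\big)=\gamma_nv_{n+1}-P_{n+1}v_n,\qquad \delta_n=\mu_{n+1}(|G_n|).$$
The second expression shows that $\mu_{n+1}(G_n)=\gamma_n-1$, so $|\gamma_n-1|\le\delta_n$. With Lemma 3.4, it also gives $\|G_n\|_{n+1,2b}\le C\varepsilon/b$.

Since $P_{n+1}\psi_n=0$, the first expression can be written as
$$G_n=P_{n+1}(e^{\psi_n}-1-\psi_n)+P_{n+1}\big((e^{\psi_n}-1)r_n\big).$$
By the Cauchy–Schwarz inequality,
$$\delta_n\le\tfrac12s_n+s_n^{1/2}\mu_n(|r_n|^2)^{1/2}\le s_n+\mu_n(|r_n|^2). \tag{4.4}$$

Next we bound $r_n$ in terms of the earlier $\delta_j$. We have $\gamma_jr_{j+1}=P_{j+1}r_j+G_j-\mu_{j+1}(G_j)$, so
$$r_n=\sum_{j<n}(\gamma_j\cdots\gamma_{n-1})^{-1}G_{j,n},\qquad G_{j,n}=\mathcal P_{j+1,n}G_j-\mu_{j+1}(G_j).$$
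Here $\mu_n(|G_{j,n}|)\le2\delta_j$. By Lemma 3.4,
$$\|G_{j,n}\|_{n,2b}\le t:=C(\varepsilon/b)\,q^{n-j-1}\le1.$$
The Nash inequality, applied to $G_{j,n}/t$, yields
$$\mu_n(|G_{j,n}|^2)\le C(t\delta_j+t^2\eta)\le C(\varepsilon/b)\,q^{n-j-1}(\delta_j+\eta).$$
Consequently,
$$\mu_n(|r_n|^2)^{1/2}\le C(\varepsilon/b)^{1/2}\sum_{j<n}q^{(n-j-1)/4}(\delta_j+\eta)^{1/2}.$$
By Young's convolution inequality,
$$\sum_{n<N}\mu_n(|r_n|^2)\le C\frac{\varepsilon}{b^3}\sum_{j<N}(\delta_j+\eta)=Cc_0\sum_{j<N}(\delta_j+\eta).$$

Take $Cc_0\le1/2$, and insert this in the sum of (4.4) over $n$. Using Lemma 4.1 and (4.1), we obtain
$$\sum_{n<N}\delta_n\le2\sum_{n<N}s_n+N\eta\le C\big(\mu(|S|^2)+N\eta\big).$$
Since $|F|\le2\sum_{n<N}\delta_n+1$, the proposition follows. ∎

### 4.3. Completing the proof of Theorem 2.1

If $k=1$, then $b=a/8$ and $\eta=0$. If $k\ge2$, choose $1/b=C_2+\Gamma_N$, with $C_2\ge8/a$ a sufficiently large constant. Then $1/b\le C\Gamma_N$ and
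$$\eta=\exp(-ce^{1/b})\le Cb^6\exp\big(-\tfrac c2e^{1/b}\big)\le Cb^6\frac{\sigma_N^2}{NL^2}.$$
Put $\Delta_0=c_0b^3\sigma_N/(2L)$. In both cases $N\eta\le C\Delta_0^2$. We may assume that $\Delta_0\ge1$, since otherwise the theorem is trivial.

For $\zeta\in\mathbb C^d$ with $|\zeta|\le\Delta_0$, take $\xi_n=\zeta\cdot\Sigma_N^{-1/2}\varphi_n$. By (2.2),
$$\|\xi_n\|_{n,0}\le2L|\zeta|/\sigma_N\le c_0b^3.$$
Moreover, $S=\zeta\cdot W_N$ and $\mu(|S|^2)=|\zeta|^2$. Proposition 4.2 shows that $F(\zeta)=\log\mu(e^{\zeta\cdot W_N})$ is holomorphic on this ball, with $|F|\le C\Delta_0^2$.

Since $W_N$ is centered with identity covariance, $F(\zeta)-\zeta\cdot\zeta/2$ vanishes to third order at the origin. The Schwarz lemma on complex lines gives
$$|F(\zeta)-\zeta\cdot\zeta/2|\le C|\zeta|^3/\Delta_0.$$
Lemma 3.6 with $\Delta=\Delta_0/C$ now yields
$$d_c(\mathcal L(W_N),\mathcal N_d)\le C\,d^{3/2}\frac{L}{b^3\sigma_N}.$$
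This proves both (a) and (b). ∎

*Proof of Corollary 2.2.* Apply (4.1) and (4.2) with $\xi_n=\varphi_n$. By Lemma 3.3(1), $\mu_N(h_N^2)$ is bounded. Hence $\operatorname{Var}(S_N)$ differs by a bounded amount from a nondecreasing sequence, and Theorem 2.1(a) applies. ∎

*Proof of Theorem 2.6.* Let $\mathcal L_n$ be the transfer operator with respect to the reference measure of [19], and let $\varrho_n$ be the density of $\mu_n$. We use two results from [19].

- By its Lemma A.2, the functions $\log\varrho_n$ have uniformly bounded $\alpha$-Hölder constants. Hence $\varrho_n$ and $1/\varrho_n$ are uniformly bounded in $C^\alpha$.
- By its Theorem 3.1, there is $q<1$ such that $\|\mathcal L_{n+m}\cdots\mathcal L_{n+1}u\|_\alpha\le Cq^m\|u\|_\alpha$ whenever $u$ has zero mean for the reference measure.

Put $P_nu=\mathcal L_n(u\varrho_{n-1})/\varrho_n$. Replace every norm $\|\cdot\|_{n,\beta}$ by $\|\cdot\|_\alpha$, and take $b=1$ and $\eta=0$. Then (3.1), (3.6) and Lemma 3.4 hold. Lemma 3.5 holds because $\|u\|_\infty\le\|u\|_\alpha$. Lemma 4.1 holds because $\|h_n\|_\alpha+\|\psi_n\|_\infty\le C\varepsilon$.

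Proposition 4.2 and Section 4.3 use only these statements and their consequence (4.1), so they apply unchanged. ∎

## Appendix A. Proof of Lemma 3.6

All constants here are absolute. Let $Z\sim\mathcal N_d$, $r=\Delta/100$ and $m=r/d^{3/2}$. We must prove that $d_c\le C/m$, so we may assume that $m$ is large.

*The kernel.* Let $U_1,\dots,U_d$ be i.i.d. symmetric variables with a fixed law of finite variance whose characteristic function is supported in $[-1,1]$. Let $K_0$ be the density of $(\sqrt d/r)(U_1,\dots,U_d)$. Its Fourier transform is supported in $\{|t|\le r\}$, and its second moment is at most $Cd^2/r^2$. Therefore
$$\int K_0(u)e^{-4d|u|^2}du\ge1-C/m^2\ge\tfrac12.$$
Let $U$ be independent of $W$ and $Z$, with density proportional to $K_0(u)e^{-4d|u|^2}$. Then $\mathbf E|U|^2\le Cd^2/r^2$.

Put $K(\zeta)=\mathbf Ee^{\zeta\cdot U}$, and write $\zeta=x+it$. Maximizing $x\cdot u-4d|u|^2$ over $u$ gives
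$$|K(x+it)|\le2e^{|x|^2/(16d)}. \tag{A.1}$$
Expressing $K_0$ by Fourier inversion and evaluating the Gaussian integral in $u$ gives
$$|K(x+it)|\le2e^{|x|^2/(16d)}\int_{|s|\le r}(16\pi d)^{-d/2}e^{-|t-s|^2/(16d)}ds.$$
Since $\mathbf P(\sqrt{8d}\,|Z|>r)\le2^{d/2}e^{-r^2/(32d)}$, it follows that, for large $m$,
$$\int_{|t|>2r}|K(x+it)|\,dt\le2e^{|x|^2/16}(3md^{3/2})^de^{-m^2d^2/32}\le\frac2m\,e^{|x|^2/16}. \tag{A.2}$$

*The smoothed laws.* Let $f$ and $f_0$ be the densities of $W+U$ and $Z+U$. Fourier inversion of $y\mapsto e^{x\cdot y}(f-f_0)(y)$, evaluated at $y=x$, gives
$$|f(x)-f_0(x)|\le\frac{e^{-|x|^2}}{(2\pi)^d}\int\big|\mathbf Ee^{\zeta\cdot W}-e^{\zeta\cdot\zeta/2}\big|\,|K(\zeta)|\,dt.$$
We integrate this over $|x|\le r$.

If $|t|\le2r$, then $|\zeta|\le3r$, and
$$\big|\mathbf Ee^{\zeta\cdot W}-e^{\zeta\cdot\zeta/2}\big|\le\Delta^{-1}|\zeta|^3e^{|\zeta|^3/\Delta}e^{(|x|^2-|t|^2)/2}.$$
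Let $Z'\sim\mathcal N_{2d}$. By (A.1), this region contributes at most
$$\frac2\Delta\,\mathbf E\Big[|Z'|^3\exp\Big(\frac{|Z'|^3}\Delta+\frac{|Z'|^2}{16d}\Big);\ |Z'|\le3r\Big]\le\frac{Cd^{3/2}}\Delta.$$
To see the last bound, note that the exponent is at most $2$ when $|Z'|\le4\sqrt d$. Otherwise the integrand is at most $Ce^{|Z'|^2/8}\le Ce^{-2d}e^{|Z'|^2/4}$, and $\mathbf Ee^{|Z'|^2/4}=2^d$.

If $|t|>2r$, we use
$$|\mathbf Ee^{\zeta\cdot W}|+|e^{\zeta\cdot\zeta/2}|\le2e^{|x|^2/2+|x|^2/100}.$$
By (A.2), this region contributes at most
$$\frac4m(2\pi)^{-d}\int e^{-|x|^2/4}dx\le\frac4m.$$

Thus $\int_{|x|\le r}|f-f_0|\le C/m$. Chebyshev's inequality gives $\int_{|x|>r}f_0\le C/m$. Since $f$ and $f_0$ are probability densities, $\int|f-f_0|\le C/m$.

*Removing the smoothing.* This step is the classical argument of [5]. Choose $\epsilon=Cd/r$ so that $\mathbf P(|U|\le\epsilon)\ge3/4$. For a convex set $H$, let $H^\epsilon$ and $H^{-\epsilon}$ be its outer and inner parallel sets, which are convex. By [1, 4],
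$$\mathcal N_d(H^\epsilon\setminus H)\le4d^{1/4}\epsilon,\qquad \mathcal N_d(H\setminus H^{-\epsilon})\le4d^{1/4}\epsilon.$$

Put $\pi=\mathcal L(W)-\mathcal N_d$ and $\delta=\sup_H|\pi(H)|$. If $|u|\le\epsilon$, then $H\subset H^\epsilon-u\subset H^{2\epsilon}$, so $\pi(H^\epsilon-u)\ge\pi(H)-8d^{1/4}\epsilon$. For all other $u$, we have $\pi(H^\epsilon-u)\ge-\delta$. Hence, if $\pi(H)\ge0$,
$$\tfrac34\pi(H)-8d^{1/4}\epsilon-\tfrac14\delta\le\mathbf E\,\pi(H^\epsilon-U)\le C/m.$$
If $\pi(H)<0$, the same argument with $H^{-\epsilon}$ gives this bound with $|\pi(H)|$ in place of $\pi(H)$. Taking the supremum over $H$ gives
$$\delta/2\le C/m+8d^{1/4}\epsilon\le C/m.\qquad∎$$
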